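\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\diff}{{\rm d}}
\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{Lambda-coalescents with dust: a first-moment approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Gnedin, Iksanov and Marynych showed that, under an integral condition, the absorption time of a lambda-coalescent with dust has the same limit laws as the passage time of a subordinator over level $\log n$. We give a short proof of this theorem, which also bounds the mean distance between the two times explicitly. The proof rests on a symmetry argument: one more particle increases the expected absorption time of the $n$-coalescent by $O(1/n)$. We also prove the companion theorem on the number of collisions, without renewal theory or a nonlattice assumption.
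\end{abstract}
\noindent Keywords: absorption time, dust, exchangeability, lambda-coalescent, number of collisions, subordinator.

\section{Introduction}

Let $\nu$ be a nonzero measure on $(0,1)$ which integrates $x^2$. The lambda-coalescent $\Pi_n$ of Pitman \cite{Pit} and Sagitov \cite{Sag} is a continuous-time Markov chain on partitions of $[n]:=\{1,\dots,n\}$. Initially all clusters are singletons, and any $k\geq 2$ specified clusters out of $m$ present merge at rate
\begin{equation}\label{rates}
\lambda_{m,k}=\int_0^1 x^k(1-x)^{m-k}\nu(\diff x).
\end{equation}
We are interested in the {\it absorption time} $\tau_n$, at which a single cluster is left, and in the {\it number of collisions} $X_n$ that occur on the way. Throughout, the coalescent has {\it dust}, that is
\[
\mu:=\int_0^1 x\,\nu(\diff x)<\infty .
\]
We write $\lambda:=\lambda_{2,2}$. Associated with such a coalescent is a subordinator $S$ with Laplace exponent and passage times
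\[
\Phi(z):=\int_0^1\big(1-(1-x)^z\big)\nu(\diff x),\qquad T_s:=\inf\{t\geq 0: S_t>s\}.
\]

Gnedin, Iksanov and Marynych \cite[Theorem 4.3]{GIM} proved that if
\begin{equation}\label{cond}
\int_0^1\frac{\diff x}{x}\int_0^x\nu([y,1))\,\diff y<\infty,
\end{equation}
then $\tau_n$ and $T_{\log n}$ have the same nondegenerate limit laws, with the same centering and scaling. For finite $\nu$ they obtained an analogous theorem \cite[Theorem 5.3]{GIM}, which compares $X_n$ with the number of blocks in a regenerative composition. Both results extend the work of Gnedin, Iksanov and M\"ohle \cite{GIMo}; see \cite{Survey} for a survey. We reprove them below as Theorems \ref{abstime} and \ref{collisions}.

The proof for $\tau_n$ in \cite{GIM} examines the clusters that remain at the time $\tau_n^*$ when the dust is exhausted. Their expected number is bounded by means of a genealogical decomposition, an inequality involving the hitting probabilities of a Markov chain, and a Gronwall-type argument. A second route was found by Kersting, Schweinsberg and Wakolbinger \cite{KSW} and applied to $\tau_n$ in \cite{KW}. There, martingale estimates show that the logarithm of the number of clusters stays close to the solution of a stochastic equation driven by $S$. This is a longer argument, which in return describes the whole path and identifies the centering in the central limit theorem when \eqref{cond} fails.

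Our proof needs neither the remaining clusters nor the path. Since $\tau_n\geq\tau_n^*$, it is enough to compare the expectations of these two times. The expectations solve the same recursion up to a shift of the index by one, and symmetry bounds the cost of the shift. The outcome is the inequality
\begin{equation}\label{main}
\me|\tau_n-T_{\log n}|\leq\frac{2}{\mu}+\frac{1}{\lambda\mu}\sum_{k=1}^n\frac{\Phi(k)}{k^2},\qquad n\geq 2,
\end{equation}
which holds for every coalescent with dust and appears to be new. Under \eqref{cond} its right-hand side is bounded.

Several ingredients are borrowed. The subordinator goes back to \cite{Pit}, and we take the notion of primary clusters from \cite{GIM}. The comparison of two shifted recursions was used to count collisions in \cite[Lemma 5.1]{GIM} and in \cite{GIMM}, and our Lemma \ref{rec} is a version of \cite[Lemmas 4.1 and 6.1]{GIM} with an explicit constant. The increments $\tau_{m+1}-\tau_m$ were studied by H\'enard \cite[Section 3.1]{Hen}, who expressed their means through the probability that the added particle increases the height of the tree. What we add is the observation that a crude bound on these increments makes the comparison work for the absorption time, along with a direct treatment of $\tau_n^*-T_{\log n}$. The proofs of the two theorems use only basic properties of Poisson and L\'evy processes and the classical central limit theorem.

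\section{The coalescent and its primary clusters}

We use a form of the Poisson construction from \cite{Pit}. Take a Poisson point process on $(0,\infty)\times(0,1)$ with intensity $\diff t\times\nu(\diff x)$. Let each atom $(t,x)$ {\it mark} each positive integer with probability $x$, all marks being independent given the atoms. The atoms which mark $k$ specified elements of a set of size $m$, and no other element of that set, arrive at the rate $\lambda_{m,k}$ given by \eqref{rates}. This includes the case $k=1$. The atoms which mark at least one element of the set arrive at rate $\Phi(m)$. By concavity, $\Phi(m)/m$ is nonincreasing, and in particular $\Phi(m)\leq m\mu<\infty$.

To obtain $\Pi_n$, start with singletons and at each atom merge the clusters whose minimal elements are marked. Then $\Pi_m$ is the restriction of $\Pi_{m+1}$ to $[m]$. The law of $\Pi_n$ is invariant under permutations of $[n]$, because the rates and the initial state are.

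Let $\sigma_i$ be the first time when $i$ is marked. Before this time $\{i\}$ is a cluster, which is called {\it primary}. The last primary cluster of $\Pi_n$ disappears at time
\[
\tau_n^*:=\max(\sigma_1,\dots,\sigma_n),\qquad \tau_0^*:=0.
\]
For $n\geq2$ we have $\tau_n^*\leq\tau_n$, since no singleton is left at time $\tau_n$.

Consider the first atom which marks some element of $[m]$. Its arrival time has mean $1/\Phi(m)$, and the number $J_m$ of elements of $[m]$ that it marks satisfies
\begin{equation}\label{J}
\mmp(J_m=k)=\binom{m}{k}\frac{\lambda_{m,k}}{\Phi(m)},\quad 1\leq k\leq m,
\qquad\quad \me J_m=\frac{m\mu}{\Phi(m)}.
\end{equation}
This atom leaves $\Pi_m$ with $m-J_m+1$ clusters, of which $m-J_m$ are primary. All recursions below come from conditioning on it.

\section{Passage times of the subordinator}

Define $S_t$ as the sum of $-\log(1-x)$ over the atoms $(s,x)$ with $s\leq t$. Then $S$ is a subordinator with $\me e^{-zS_t}=e^{-t\Phi(z)}$, so that $\me e^{-S_t}=e^{-\mu t}$. Given $S$, the times $\sigma_1,\sigma_2,\dots$ are independent, with
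\begin{equation}\label{sigma}
\mmp(\sigma_i>t\mid S)=e^{-S_t}.
\end{equation}
In particular, they are exchangeable.

\begin{lemma}\label{passage}
For all $n\geq1$ we have $\me|\tau_n^*-T_{\log n}|\leq 2/\mu$.
\end{lemma}
\begin{proof}
Write $T=T_{\log n}$. By right-continuity $e^{-S_T}\leq 1/n$, while by \eqref{sigma} and exchangeability
\[
\me e^{-S_{\tau_n^*}}=\mmp(\sigma_{n+1}>\tau_n^*)\leq 1/n.
\]
Both $T$ and $\tau_n^*$ are finite stopping times for the marked Poisson process. Hence the strong Markov property gives, for $u\geq0$,
\begin{align*}
\mmp(\tau_n^*>T+u)&\leq\sum_{i=1}^n\mmp(\sigma_i>T+u)=n\,\me e^{-S_{T+u}}\leq e^{-\mu u},\\
\mmp(T>\tau_n^*+u)&\leq\mmp(S_{\tau_n^*+u}\leq\log n)\leq n\,\me e^{-S_{\tau_n^*+u}}\leq e^{-\mu u}.
\end{align*}
Add the two lines and integrate over $u$.
\end{proof}

The next lemma will ensure that scaling constants tend to infinity.

\begin{lemma}\label{spread}
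Whatever the constants $b_n\in\mr$, the sequence $(T_{\log n}-b_n)$ has no tight subsequence.
\end{lemma}
\begin{proof}
Let $Q_t(y):=\sup_s\mmp(s-y\leq S_t\leq s)$. It is a standard fact, proved in the Appendix, that $Q_t(y)\to0$ as $t\to\infty$ for each $y\geq0$. Fix $L>0$. If $t<T_s<t+L$, then $S_t\leq s<S_{t+L}$. Conditioning on $S_{t+L}-S_t$ and using bounded convergence, we get
\[
\sup_s\mmp(t<T_s<t+L)\leq\me\, Q_t(S_L)\to0,\qquad t\to\infty.
\]
Along a tight subsequence we would have $b_n\to\infty$, because $T_{\log n}\to\infty$ almost surely. The choice $t=b_n-L/2$ then gives $\mmp(|T_{\log n}-b_n|<L/2)\to0$ for every $L$, which contradicts tightness.
\end{proof}

\section{The absorption time}

We need an estimate for recursions driven by $J_m$, and a bound on the effect of one additional particle.

\begin{lemma}\label{rec}
Let $r_m\geq0$ be such that $r_m\Phi(m)/m$ is nonincreasing. If $d_0=0$ and $d_m\leq r_m+\me\, d_{m-J_m}$ for all $m\geq1$, then
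\[
d_n\leq\frac1\mu\sum_{k=1}^n\frac{r_k\Phi(k)}{k},\qquad n\geq0.
\]
\end{lemma}
\begin{proof}
Denote the right-hand side by $F_n$. Its terms are nonincreasing, so $F_m-F_{m-J_m}\geq J_m r_m\Phi(m)/(m\mu)$. Taking expectations and using \eqref{J}, we find $F_m\geq r_m+\me F_{m-J_m}$. Since $J_m\geq1$, induction gives $d_m\leq F_m$.
\end{proof}

\begin{lemma}\label{extra}
For all $m\geq1$ we have $0\leq\me\tau_{m+1}-\me\tau_m\leq 1/(\lambda m)$.
\end{lemma}
\begin{proof}
As $\Pi_m$ is the restriction of $\Pi_{m+1}$, the difference $\tau_{m+1}-\tau_m$ is the time that $\Pi_{m+1}$ spends in the state $\{[m],\{m+1\}\}$. Permutations of $[m+1]$ carry this state to at least $m$ distinct states, all with the same mean occupation time. Each of them has two clusters. The mean total time spent with two clusters is at most $1/\lambda$, because two clusters merge at rate $\lambda$.
\end{proof}

\begin{proposition}\label{bound}
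Inequality \eqref{main} holds for every coalescent with dust.
\end{proposition}
\begin{proof}
The means $t_m:=\me\tau_m$ and $t_m^*:=\me\tau_m^*$ are finite, being expected absorption times of finite Markov chains. For $m\geq1$,
\[
t_m\leq\frac1{\Phi(m)}+\me\, t_{m-J_m+1},\qquad
t_m^*=\frac1{\Phi(m)}+\me\, t^*_{m-J_m}.
\]
The first relation is an equality for $m\geq2$, and is trivial for $m=1$ since $t_1=0$. Put $d_m:=t_{m+1}-t_m^*$, so that $d_0=0$. Subtracting the two relations and applying Lemma \ref{extra}, we obtain
\[
d_m=(t_{m+1}-t_m)+(t_m-t_m^*)\leq\frac1{\lambda m}+\me\, d_{m-J_m}.
\]
The sequence $\Phi(m)/m^2$ is nonincreasing, so Lemma \ref{rec} applies. For $n\geq2$ we have $\tau_n\geq\tau_n^*$, and therefore
\[
\me|\tau_n-\tau_n^*|=t_n-t_n^*\leq d_n\leq\frac1{\lambda\mu}\sum_{k=1}^n\frac{\Phi(k)}{k^2}.
\]
Together with Lemma \ref{passage} this gives \eqref{main}.
\end{proof}

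We arrive at \cite[Theorem 4.3]{GIM}. The limit need not be assumed nondegenerate.

\begin{thm}\label{abstime}
Assume \eqref{cond}, and let $a_n>0$ and $b_n\in\mr$. Then $(\tau_n-b_n)/a_n$ converges weakly to a given probability law on $\mr$ if and only if $(T_{\log n}-b_n)/a_n$ does.
\end{thm}
\begin{proof}
Condition \eqref{cond} implies $\sum_k\Phi(k)/k^2<\infty$, see \eqref{series} in the Appendix. Hence $\me|\tau_n-T_{\log n}|$ is bounded, by \eqref{main}. Suppose that one of the two normalized sequences converges. If $a_n$ were bounded along a subsequence, then $T_{\log n}-b_n$ would in either case be tight along it, contrary to Lemma \ref{spread}. Thus $a_n\to\infty$, and the difference of the two normalized sequences tends to zero in probability.
\end{proof}

If \eqref{cond} fails, \eqref{main} still gives the conclusion for every scaling such that $\sum_{k\leq n}\Phi(k)/k^2=o(a_n)$. Some restriction is unavoidable. By \cite[Theorem 2 and Proposition 3]{KW}, there are coalescents with dust for which $\tau_n$ and $T_{\log n}$ are both asymptotically normal but require different centerings.

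\vskip0.3cm
\noindent{\bf Example: beta coalescents.}
Let $\nu(\diff x)=c\,x^{a-3}(1-x)^{b-1}\diff x$ with $a>1$ and $b,c>0$. Then $\nu([y,1))=O(y^{-\gamma})$ for some $\gamma<1$, so \eqref{cond} holds. The moments ${\tt m}=\me S_1$ and ${\tt s}^2={\rm Var}\,S_1$ are finite. Theorem \ref{abstime} and the central limit theorem for passage times recover the result of \cite{GIM} that
\[
\frac{\tau_n-{\tt m}^{-1}\log n}{({\tt m}^{-3}{\tt s}^2\log n)^{1/2}}\ \stackrel{d}{\to}\ {\cal N}(0,1).
\]

\section{The number of collisions}

Let $K_n$ be the number of distinct values among $\sigma_1,\dots,\sigma_n$, and let $K_{n,r}$ be the number of values taken exactly $r$ times. These are the block counts of the regenerative composition generated by $S$, see \cite{GP}. The number of collisions in which at least two primary clusters take part is
\[
X_n^*:=K_n-K_{n,1}\leq X_n.
\]
We compare $X_n$ with $X_n^*$ along the lines of \cite[Lemma 5.1]{GIM}. The saving comes from the following lemma, which replaces both the renewal-theoretic Proposition 5.2 and the occupancy Lemma 6.2 of that paper.

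\begin{lemma}\label{small}
For all $n\geq1$ we have $u_n:=\me(K_{n,1}+2K_{n,2})\leq 2\Phi(n)/\mu$.
\end{lemma}
\begin{proof}
With $u_0=0$ we have $u_m=r_m+\me\, u_{m-J_m}$, where $r_m=\mmp(J_m=1)+2\mmp(J_m=2)$. By \eqref{J},
\[
\frac{r_m\Phi(m)}{m}=\int_0^1x\,\mmp\big({\rm Bin}(m-1,x)\leq1\big)\,\nu(\diff x),
\]
which is nonincreasing in $m$. This integral is the rate of atoms for which $m$ is the smallest or the second smallest marked integer. An atom has this property for at most two values $m\leq n$, and for none unless it marks an element of $[n]$. Hence the sum of these rates over $m\leq n$ is at most $2\Phi(n)$, and Lemma \ref{rec} completes the proof.
\end{proof}

\begin{proposition}\label{Xbound}
For every coalescent with dust and all $n\geq1$,
\[
\me|K_n-X_n^*|\leq\frac{2\Phi(n)}{\mu},\qquad
\me|X_n-X_n^*|\leq\frac2{\mu^2}\sum_{k=1}^n\Big(\frac{\Phi(k)}{k}\Big)^2.
\]
\end{proposition}
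\begin{proof}
The first bound is contained in Lemma \ref{small}. For the second, put $x_m:=\me X_m$ and $x_m^*:=\me X_m^*$, with $x_0^*=0$.

Every collision of $\Pi_m$ is a collision of $\Pi_{m+1}$. The latter process has at most one further collision, in which $\{m+1\}$ merges with exactly one other cluster. This cannot occur if $\sigma_{m+1}$ equals two or more of $\sigma_1,\dots,\sigma_m$. By exchangeability, the probability that $\sigma_{m+1}$ equals at most one of them is $u_{m+1}/(m+1)$. Therefore
\[
0\leq x_{m+1}-x_m\leq\frac{2\Phi(m+1)}{\mu(m+1)}\leq\frac{2\Phi(m)}{\mu m}.
\]
For $m\geq1$ we have
\[
x_m=\mmp(J_m\geq2)+\me\, x_{m-J_m+1},\qquad
x_m^*=\mmp(J_m\geq2)+\me\, x^*_{m-J_m}.
\]
Thus $d_m:=x_{m+1}-x_m^*$ satisfies $d_0=0$ and $d_m\leq 2\Phi(m)/(\mu m)+\me\, d_{m-J_m}$. Since $\me|X_n-X_n^*|=x_n-x_n^*\leq d_n$ and $(\Phi(m)/m)^2$ is nonincreasing, the second bound follows from Lemma \ref{rec}.
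\end{proof}

This yields \cite[Theorem 5.3]{GIM}, without the assumption made there that the jumps of $S$ have a nonlattice law.

\begin{thm}\label{collisions}
Let $\nu$ be finite, let $0<a_n\to\infty$, and let $b_n\in\mr$. If one of the sequences
\[
\frac{X_n-b_n}{a_n},\qquad\frac{X_n^*-b_n}{a_n},\qquad\frac{K_n-b_n}{a_n}
\]
has a weak limit, then the other two have the same limit.
\end{thm}
\begin{proof}
The function $\Phi$ is bounded by the total mass of $\nu$, so both estimates in Proposition \ref{Xbound} are bounded in $n$. Hence the differences between the three sequences tend to zero in probability.
\end{proof}

\section{Appendix}

\paragraph{The integral condition.}
Put $G(x):=\int_0^x\nu([y,1))\,\diff y=\int_0^1\min(x,y)\,\nu(\diff y)$. The inequality $1-(1-y)^k\leq\min(1,ky)$ gives $\Phi(k)\leq kG(1/k)$. As $G$ is nondecreasing,
\begin{equation}\label{series}
\sum_{k\geq2}\frac{\Phi(k)}{k^2}\leq\sum_{k\geq2}\frac{G(1/k)}{k}
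\leq\int_1^\infty\frac{G(1/z)}{z}\,\diff z=\int_0^1\frac{G(x)}{x}\,\diff x.
\end{equation}
The last integral is the one in \eqref{cond}.

\paragraph{The concentration function.}
We show that $Q_t(y)\to0$ as $t\to\infty$. Write $S=S'+S''$, where $S'$ collects the jumps of size at most $c$, and $c$ is large enough for $S'$ to be nonzero. Then $S'_1$ has finite positive variance. By the central limit theorem, the distribution function of $(S'_t-\me S'_t)/\sqrt t$ converges uniformly to a continuous one. It follows that $\sup_s\mmp(s-y\leq S'_t\leq s)\to0$. Conditioning on the independent summand $S''_t$ shows that $Q_t(y)$ does not exceed this supremum.

\end{document}
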